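# Directed $k$-Disjoint Shortest Paths in Time $n^{O(k\sqrt{\log k\,\log\log k})}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm for $k$ vertex-disjoint shortest paths in digraphs with positive arc lengths that runs in time $n^{O(k\sqrt{\log k\log\log k})}$. The best previous bound, even for undirected graphs with unit lengths, was $n^{O(k\log k)}$. We cut a solution into pieces whose connections are evenly spread, and we combine the pieces algebraically, without enumerating the arcs between them.

## 1. Introduction

An instance of $k$-Disjoint Shortest Paths ($k$-DSP) is an $n$-vertex digraph $G=(V,E)$ with positive real arc lengths $\ell$ and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. A *solution* consists of pairwise vertex-disjoint paths $P_1,\dots,P_k$, where $P_i$ is a shortest $s_i$–$t_i$ path. Additions and comparisons of lengths have unit cost. Logarithms are to base 2.

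### Previous results

Eilam-Tzoreff [7] asked whether $k$-DSP is polynomial for every fixed $k$. Lochet [10] proved this for undirected graphs with unit lengths, and Bentert et al. [3] lowered the exponent to $O(k\cdot k!)$. Three papers of November 2026 settled the directed case.

| Authors | Exponent of $n$ |
|---|---|
| Cao, Qi and Wang [5] | $2^{O(2^k k\log k)}$ |
| Amiri [2] | $O(k^2)$ |
| Lochet, Ramanujan and Saurabh [11] | $O(k^2)$, and $O(k\log k)$ with a proof sketch |

To our knowledge, $n^{O(k\log k)}$ is the best previous bound for both directed and undirected graphs.

### Our result

**Theorem 1.** There is a deterministic algorithm that, for every $k\ge3$, finds a solution of directed $k$-DSP with positive real lengths, or reports that none exists, in time
$$n^{O\left(k\sqrt{\log k\,\log\log k}\right)}.$$

The implied constant is absolute, and $k$ may be part of the input. Undirected graphs are covered by replacing each edge with two opposite arcs.

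The exponent $k\log k$ is a natural limit for algorithms that enumerate the arcs across a cut, because a union of $k$ shortest paths can have treewidth $\Omega(k\log k)$ [6, Theorem 20]. We pass this limit with two ingredients.

1. **A balanced decomposition (Lemma 7).** We cut a solution so that, apart from a small set of arcs, the cut arcs are spread evenly over many pieces.
2. **Fast combination (Theorem 2).** If $m$ pieces share $N$ bits evenly, their consistency can be decided in time $2^{O(N\sqrt{\log\log m/\log m})}$.

### Credit

We use the potentials of [5]. Dynamic programming over boxes in the space of potentials is from [2, 11]. The median argument and the random labelling of Lemma 6 are from the sketch in [11], and we prove them in full for real lengths. The labelling is a partition of the Calinescu–Karloff–Rabani type [4]. The balancing in Lemma 7 is new.

Theorem 2 was prompted by the recent refutation of the Exponential Time Hypothesis [12] and is a statement of the same kind. Koana, Kumabe and Nederlof [9, Section 2.2] extend that refutation to Boolean constraint systems with $N$ variables, total arity $O(N)$ and maximum arity $N^{9/10}$, with running time $2^{O(N/\sqrt{\log N})}$. Their statement does not apply here: for fixed $k$, each of our constraints reads a constant fraction of the variables.

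We therefore prove what we need from scratch. We have not compared our argument with those of [9, 12], and we claim no priority for the technique. Its main step, interpolating parity near the mean of a binomial distribution, follows Alman and Williams [1]. Apart from textbook facts, the only external result we use is Hoeffding's inequality [8].

## 2. Row–column sums

For an integer $d\ge1$, put
$$\varphi(d)=\sqrt{\lceil\log 2d\rceil/d}.$$
Then $1/\sqrt d\le\varphi(d)\le1$, and $\varphi(d)=1$ for $d\le3$. Also $\varphi(d')\le\sqrt2\,\varphi(d)$ whenever $d/2\le d'\le d$.

An *array* of *order* $d$ and *cap* $W$ has $m=2^d$ rows and $m$ columns. Its entry $(u,v)$ is a variable $x_{uv}\in\{0,1\}^{w_{uv}}$ of *width* $w_{uv}\in\{0,\dots,W\}$. Each row $u$ has a function $f_u$ of its entries, and each column $v$ has a function $g_v$ of its entries. These functions are given as tables. The *volume* of the array is $N=m^2W$, and its *value* is
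$$Z=\sum_x\ \prod_{u}f_u(x_{u1},\dots,x_{um})\prod_v g_v(x_{1v},\dots,x_{mv}).$$

**Theorem 2.** Consider an array of order $d\ge1$, cap $W\ge d$ and volume $N$.

1. Over a prime field of characteristic greater than $N$, its value can be computed with $2^{O(N\varphi(d))}$ operations.
2. If its tables take the integer values 0 and 1, we can decide whether $Z>0$ in deterministic time $2^{O(N\varphi(d))}$.

The proof decomposes a pair of equality constraints into terms that each have two factorizations. A term of large index can be compressed, and a term of small index can be rewired cheaply.

**Lemma 3.** Let $q\ge1$ and $K\ge0$ be integers, let $D=2^q$, and let $\mathbb F$ be a prime field of characteristic greater than $\max(K,2)$. There are $\mathbb F$-valued functions $Y_0,\dots,Y_K$ with
$$[a=a'][b=b']=\sum_{j=0}^K Y_j(a',b';a,b)\qquad\text{for all }a,b,a',b'\in\{0,1\}^{qK},$$
and integers $0\le\gamma_j\le K$ with $j^2\le 2K(\gamma_j+2)$, such that each $Y_j$ has both of the following forms:
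$$Y_j=\sum_{z\in\{0,1\}^{2qK-\gamma_j}}P(a',b';z)\,P'(z;a,b),\tag{1}$$
$$Y_j=\sum_{t=1}^{r}A_t(a',b)\,B_t(b',a),\qquad \log r\le 3qj+2K/D.\tag{2}$$
All these functions can be computed with $2^{O(qK+1)}$ operations.

*Proof.* The case $K=0$ is trivial, so let $K\ge1$. View each string as $K$ digits in base $D$, and view a function of $(a',b';a,b)$ as a $D^{2K}\times D^{2K}$ matrix.

Let $S_i$ be the permutation matrix that exchanges the $i$-th digits of the two strings. The $S_i$ are commuting involutions, and $S=S_1\cdots S_K$ exchanges the two strings. Put
$$H=\sum_{i=1}^K (I-S_i)/2 .$$
On one pair of digits, the eigenvalue $-1$ of the exchange occupies a fraction $\theta=(D-1)/(2D)$ of the dimension. Hence $H$ is diagonalizable, and its eigenvalue $h\in\{0,\dots,K\}$ has multiplicity $D^{2K}\Pr[\mathrm{Bin}(K,\theta)=h]$. On that eigenspace, $S$ acts as $(-1)^h$.

List the integers $0,\dots,K$ as $h_0,\dots,h_K$, by nondecreasing distance from $\theta K$. They are distinct in $\mathbb F$. Newton interpolation gives $c_0,\dots,c_K\in\mathbb F$ with
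$$(-1)^h=\sum_{j=0}^K c_j\prod_{i<j}(h-h_i)\qquad(0\le h\le K).$$
Define
$$Y_j=c_j\Big(\prod_{i<j}(H-h_iI)\Big)S.$$
Then $\sum_jY_j=S^2=I$, which is the required identity.

*Form (1).* The matrix $Y_j$ vanishes on the eigenspaces of $h_0,\dots,h_{j-1}$. The $j+1$ distinct integers $h_0,\dots,h_j$ lie within $|h_j-\theta K|$ of $\theta K$, so $|h_j-\theta K|\ge j/2$. Hoeffding's inequality gives
$$\operatorname{rank}Y_j\le D^{2K}\Pr\big[\,|\mathrm{Bin}(K,\theta)-\theta K|\ge j/2\,\big]\le D^{2K}\min\{1,\,2e^{-j^2/(2K)}\}.$$
Put $\gamma_j=\max\{0,\lfloor j^2/(2K)\rfloor-1\}$. This integer has the stated properties, and $\operatorname{rank}Y_j\le2^{2qK-\gamma_j}$. Gaussian elimination gives (1).

*Form (2).* A polynomial of degree at most $j$ in $H$ is a linear combination of products of at most $j$ distinct matrices $S_i$. A product of $i$ of them is a sum of $D^{2i}$ Kronecker products $A\otimes B$, one for each value of the $2i$ exchanged digits. The $(a',b';a,b)$ entry of $(A\otimes B)S$ is $A(a',b)B(b',a)$. So (2) holds with
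$$r=\sum_{i\le j}\binom Ki D^{2i}\le D^{3j}\sum_{i\le K}\binom KiD^{-i}=D^{3j}(1+1/D)^K\le 2^{3qj+2K/D}.\qquad\blacksquare$$

### Proof of Theorem 2

We prove Part 1 by induction on $d$. For $d\le3$ we have $\varphi(d)=1$, and we sum directly.

Let $d\ge4$. Fix $q=\lceil\log 2d\rceil$, $D=2^q\ge2d$ and $\varphi=\varphi(d)=\sqrt{q/d}$. We describe a branching procedure that writes $Z$ as a sum of products, each of two values of arrays of volume $N/2$. The numbers $d,q,D,\varphi$ stay fixed during the procedure.

**Branching.** Let the current array have volume $N$ and cap $U\ge W$. Pair its rows and pair its columns, and call the two members of each pair 0 and 1. This divides the array into $N/(4U)$ blocks of size $2\times2$.

In a block, call the entries $x_{00},x_{01},x_{10},x_{11}$, with the row index first. Put $K=\lfloor\min(w_{01},w_{10})/q\rfloor$, so that $qK\le U$. Let $a$ be the first $qK$ bits of $x_{01}$, and let $b$ be the first $qK$ bits of $x_{10}$. The other bits of these two entries are the *leftover bits*. There are at most $|w_{01}-w_{10}|+2q$ of them.

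Let the columns read separate copies $a',b'$ of $a,b$. Insert the factor $[a=a'][b=b']$ and expand it by Lemma 3. We branch over all choices of one index $j$ for every block. The value of the array is the sum of the resulting terms. Each term can be processed in either of two ways.

**Merging.** Use (1) in every block. Multiply the tables of each pair of rows together with the factors $P'$ of their blocks, and sum out the variables $a,b$. Do the same for each pair of columns, with $P$ and $a',b'$.

Each block becomes a single entry, consisting of $x_{00}$, $x_{11}$, the leftover bits and $z$. Its width is
$$w'=w_{00}+w_{01}+w_{10}+w_{11}-\gamma_j.$$
So the term is the value of one array, with order smaller by one, cap $4U$ and volume $N$.

**Splitting.** Use (2) in every block, and enumerate the index $t$ and the leftover bits of every block. Once these are fixed:

- the 0-rows, the 0-columns and the factors $B_t(b',a)$ involve only the variables $x_{00},a,b'$;
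- the 1-rows, the 1-columns and the factors $A_t(a',b)$ involve only the variables $x_{11},b,a'$.

The sum therefore factors. Absorb $A_t$ and $B_t$ into the column tables by summing out $a'$ and $b'$. We obtain a product of the values of two arrays, one with entries $(x_{00},a)$ and one with entries $(x_{11},b)$. Each has order smaller by one, cap $2U$ and volume $N/2$.

**Choosing between them.** The *energy* of an array of cap $U$ is the average of $(w_{uv}/U)^2$ over its entries. It lies in $[0,1]$. Let $\delta$ be the decrease in energy that merging would produce for the present term.

- If $\delta>4/d$, we merge, and branch again on the merged array.
- Otherwise we split, and this branch of the procedure ends.

Every branch has fewer than $d/4$ merges. Hence the arrays produced by splitting have an order $d'$ with $d>d'>3d/4-1\ge d/2$. Their caps are at least $W\ge d'$, so the induction hypothesis applies to them.

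**A split has few terms.** The number $\delta$ is the average, over the blocks $\beta$, of
$$\delta_\beta=\frac{w_{00}^2+w_{01}^2+w_{10}^2+w_{11}^2}{4U^2}-\Big(\frac{w'}{4U}\Big)^2 .$$
Let $\mu$ be the mean of the four numbers $w_{uv}/U$ in the block, and let $\mu'=w'/(4U)=\mu-\gamma_j/(4U)\ge0$. Then $\delta_\beta$ is the variance of these four numbers plus $\mu^2-\mu'^2$. We have $\mu\ge qK/(2U)$ and $\mu^2-\mu'^2\ge\mu(\mu-\mu')$. Hence
$$\delta_\beta\ge\frac{(w_{01}-w_{10})^2}{8U^2}+\frac{qK\gamma_j}{8U^2}.$$
It follows that
$$|w_{01}-w_{10}|\le3U\sqrt{\delta_\beta},\qquad qj^2\le2qK\gamma_j+4qK\le16U^2\delta_\beta+4U.$$
Since $U\ge d$, the second inequality gives $qj\le4U\sqrt{q\delta_\beta}+2U\varphi$. Also $2K/D\le U/d\le U\varphi$ and $q\le U\varphi^2\le U\varphi$.

So the logarithm of the number of choices that a split enumerates in block $\beta$ is at most
$$3qj+2K/D+|w_{01}-w_{10}|+2q\le15U\sqrt{q\delta_\beta}+9U\varphi .$$
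We split only when $\delta\le4/d$. By concavity, the average of $\sqrt{q\delta_\beta}$ is then at most $2\varphi$. Summing over the $N/(4U)$ blocks shows that a split has at most $2^{10N\varphi}$ terms.

**There are few branches.** After $\tau$ merges, the cap is $U=4^\tau W$. Each block has at most $U+1\le2^{2\sqrt U}$ choices of $j$. So the logarithm of the number of branches is at most
$$\sum_{\tau\ge0}\frac{N}{2\sqrt{4^\tau W}}=\frac N{\sqrt W}\le N\varphi .$$

**Total cost.** Every array in the procedure has order at least $d/2$ and volume at most $N$. So each table has at most $N/2^{d/2}\le N\varphi$ input bits. Constructing a new array from the preceding one, including the computations of Lemma 3, therefore takes $2^{O(N\varphi)}$ operations.

Let $T(d,N)$ be the worst-case cost. For an absolute constant $C_0$, we have shown
$$T(d,N)\le2^{C_0N\varphi(d)}\max_{d/2\le d'<d}T(d',N/2).$$
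Since $\varphi(d')\le\sqrt2\,\varphi(d)$, induction gives $T(d,N)\le2^{CN\varphi(d)}$ for any constant $C\ge4C_0$ that also covers the base case. This proves Part 1.

For Part 2, note that $0\le Z\le2^N$. Compute $Z$ modulo each of the first $N$ primes greater than $N$. These primes have size $N^{O(1)}$, and their product exceeds $2^N$. The factor $N^{O(1)}$ is absorbed in the bound because $N\varphi(d)\ge\sqrt N$. $\blacksquare$

## 3. The algorithm

### Coloured arcs

Reject if $k>n$ or if some $t_i$ is unreachable from $s_i$. Delete loops, and keep only a lightest arc among parallel arcs. Give each pair a new private source and a new private sink, attached by arcs of length 1. We keep the names $s_i,t_i,n$ for the new instance. The terminals are now distinct, and $2k\le n$.

Put $\pi_i(v)=\min\{\operatorname{dist}(s_i,v),\operatorname{dist}(s_i,t_i)\}$ and $\pi=(\pi_1,\dots,\pi_k)$. A *coloured arc* is a pair $(i,uv)$ such that the arc $uv$ lies on a shortest $s_i$–$t_i$ path. There are at most $n^3$ coloured arcs. Each satisfies
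$$\pi_i(v)-\pi_i(u)=\ell(uv)>0,\qquad \pi_a(v)-\pi_a(u)\le\ell(uv)\quad(1\le a\le k).\tag{3}$$
The equality holds because subpaths of shortest paths are shortest. The inequality is the triangle inequality, which survives truncation at a constant.

A set $\Gamma$ of coloured arcs is *correct at* a vertex $v$ if the following holds.

- If $v\in\{s_i,t_i\}$, exactly one member of $\Gamma$ meets $v$, and it has colour $i$.
- Otherwise, either no member meets $v$, or exactly two do, one entering and one leaving, with the same colour.

By (3), there are no monochromatic cycles, and every $s_i$–$t_i$ path of colour $i$ is shortest. So the sets that are correct at all vertices are exactly the solutions.

### Regions

A *half-space* is a vertex set $\{v:\pi_a(v)>x\}$ or $\{v:\pi_a(v)<x\}$, with $x$ real. As $V$ is finite, the complement of a half-space is a half-space. A *box* is an intersection of half-spaces. There are at most $2k(n+1)$ half-spaces and $(n+1)^{2k}$ boxes. They can be listed after sorting each coordinate.

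A *peeling* of a box is given by a sequence of $2k$ half-spaces. Each half-space in turn takes, as one *part*, all vertices of the box that it contains and that have not yet been taken. The remaining vertices form the *last part*. All parts are boxes, and parts may be empty.

A *region* is a union of parts of a peeling. In particular, every box is a region. An *$m$-division* is a tuple of $m$ pairwise disjoint, possibly empty, unions of parts of one peeling. There are $n^{O(k)}$ regions, and $n^{O(k)}$ divisions with $m\le2k$.

### Parameters

Let $d_0=2^J$, with $J\ge0$, be the least power of two such that $16^{d_0}\ge2k$. Then $4^{d_0}\le2k$. For $0\le j\le J$, put
$$d_j=d_0/2^j,\qquad m_j=2^{d_j},\qquad \lambda_j=\frac1{(j+1)(j+2)},\qquad N_j=\frac{272\,k\,d_j}{\lambda_j}.$$
Define
$$M=\sum_{j=0}^J\lceil N_j\varphi(d_j)\rceil,\qquad p=12M,\qquad \Delta_d=\frac{2p}{2^d\varphi(d)}.$$
Note that $\Delta_1=p$ and $M\ge544k$. The series $\sum_j(j+1)(j+2)2^{-j/2}$ converges, so
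$$p=O\big(k\sqrt{d_0\log 2d_0}\big)=O\big(k\sqrt{\log k\log\log k}\big).\tag{4}$$
From $N_j\varphi(d_j)\le M$ and $2/2^d\le1/d\le\varphi(d)$, we also get
$$4N_j/m_j\le\min\{2M,\ \Delta_{d_j}\}.\tag{5}$$

### States and rules

A coloured arc *crosses* a vertex set $X$ if exactly one of its ends is in $X$. Let $\partial X$ be the set of coloured arcs that cross $X$.

A *state* is a pair $(X,\sigma)$, where $X$ is a region, $\sigma\subseteq\partial X$ and $|\sigma|\le p$. It is *feasible* if some set $\Gamma$ that is correct at every vertex of $X$ has $\Gamma\cap\partial X=\sigma$.

The algorithm marks states by the following two rules until no further state can be marked. It accepts if $(V,\emptyset)$ is marked.

**Rule 1.** Mark $(X,\sigma)$ if $\pi$ is constant on $X$ and $\sigma$ is correct at every vertex of $X$. This includes $X=\emptyset$.

**Rule 2.** Let $(X_1,\dots,X_m)$ be a division with union $X$, where $m=2^d$, $d\ge1$ and $m^2\le2k$. Mark $(X,\sigma)$ if there are sets $\rho_1,\dots,\rho_m$ such that:

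- (a) for every $u$, we have $\rho_u\subseteq\partial X_u\setminus\partial X$ and $|\rho_u|\le\Delta_d$, and $(X_u,\ \rho_u\cup(\sigma\cap\partial X_u))$ is a marked state;
- (b) every coloured arc joining two different sets $X_u,X_{u'}$ lies in both of $\rho_u,\rho_{u'}$ or in neither.

**Lemma 4.** Every marked state is feasible.

*Proof.* For Rule 1, take $\Gamma=\sigma$. For Rule 2, take witnesses $\Gamma_u$ for the states in (a), and discard from $\Gamma_u$ the arcs with no end in $X_u$. Let $\Gamma=\bigcup_u\Gamma_u$. By (b), the members of $\Gamma$ that meet $X_u$ are exactly those of $\Gamma_u$. So $\Gamma$ is correct on $X$, and $\Gamma\cap\partial X=\sigma$. $\blacksquare$

**Lemma 5.** The marking can be carried out in time $n^{O(p)}$.

*Proof.* There are $n^{O(p)}$ states and divisions. We test all of them in rounds, and every round except the last marks a new state. So it suffices to test one application of Rule 2 in time $n^{O(p)}$.

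Build an array of order $d$. Each entry encodes a set of at most $\kappa=\lfloor2\Delta_d/m\rfloor+1$ coloured arcs, using $W=\kappa\lceil\log(n^3+1)\rceil\ge d$ bits. The tables are as follows.

- Set $f_u=1$ if the entries of row $u$ encode pairwise disjoint sets whose union $\rho_u$ satisfies (a).
- Set $g_v=1$ if the entries of column $v$ encode sets such that every coloured arc lies in none or exactly two of them.

All other table values are 0. We claim that $Z>0$ exactly when Rule 2 applies.

Suppose an assignment makes all tables equal to 1. An arc of $\rho_u$ joins $X_u$ to some $X_{u'}$, and by (a) it can occur only in rows $u$ and $u'$. It occurs twice in its column, so it belongs to $\rho_{u'}$. Thus (b) holds.

Conversely, suppose the sets $\rho_u$ exist. Place their arcs in the array one at a time. Each row has at most $\Delta_d/\kappa<m/2$ full entries. So for an arc joining $X_u$ and $X_{u'}$, some column has room in both rows, and we put the arc in those two entries. The resulting assignment makes all tables equal to 1.

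The volume of the array is
$$N=m^2W=O\big((m\Delta_d+m^2)\log n\big)=O\big((p/\varphi(d)+k)\log n\big).$$
Each table has $N/m\le N\varphi(d)$ input bits, so it can be built in time $n^{O(p)}$. Theorem 2 decides whether $Z>0$ in time $2^{O(N\varphi(d))}=n^{O(p)}$. $\blacksquare$

It remains to prove that the algorithm accepts whenever a solution exists.

## 4. A balanced decomposition of a solution

Fix a solution $P_1,\dots,P_k$, and call its coloured arcs *solution arcs*. In this section we also fix $c\in\mathbb R^k$ and $R>0$.

There are $2k$ *faces* $f$, each with a function $y_f$ on $V$. The *upper* faces have the functions $\pi_a-c_a$, and the *lower* faces have the functions $c_a-\pi_a$, for $1\le a\le k$. Put
$$Q(r)=\{v: y_f(v)\le r\text{ for all faces }f\}.$$

Let $P_i^*$ be the subpath of $P_i$ from its first to its last vertex in $Q(4R)$; it is empty if there is no such vertex. By (3), its length is the increase of $\pi_i$ along it, which is at most $8R$. Let $E^*$ be the set of arcs of $P_1^*,\dots,P_k^*$. It contains every solution arc with both ends in $Q(4R)$.

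Given a set $F$ of faces, an order on $F$ and a threshold $r$, the *label* of a vertex $v$ is the first $f\in F$ with $y_f(v)>r$. If there is no such face, the label is $\bot$.

**Lemma 6** (after [11])**.** Let $F$ be a nonempty set of faces, and let $I$ be an interval of length $\lambda R$, where $0<\lambda\le1$. There are a threshold $r\in I$ and an order on $F$ such that:

1. at most $68k(1+\ln|F|)/\lambda$ arcs of $E^*$ have ends with different labels;
2. at most $68k/\lambda$ arcs of $E^*$ have exactly one end labelled $\bot$.

*Proof.* Choose $r$ and the order independently and uniformly at random.

Consider first the upper faces in $F$. Let $S(v)$ be the set of those with $y_f(v)>r$. For an arc $uv$ of $P_i^*$, put
$$a=|S(u)|,\qquad b=|S(v)|,\qquad t=|S(u)\cup S(v)|.$$
For a nondecreasing function $\psi$ with $\psi(0)=0$, define the *upper $\psi$-cost* of the arc as
$$2\psi(t)-\psi(a)-\psi(b)=2\big(\psi(t)-\psi(a)\big)+\big(\psi(a)-\psi(b)\big).$$

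Let $z_1\ge z_2\ge\cdots$ be the values $y_f(u)$ of the upper faces in $F$. By (3), every face in $S(u)\cup S(v)$ has $y_f(u)>r-\ell(uv)$. So $a<h\le t$ implies $z_h\le r<z_h+\ell(uv)$. For each $h$, this event has probability at most $\ell(uv)/(\lambda R)$. Summing with weights $\psi(h)-\psi(h-1)$ gives
$$\mathbb E[\psi(t)-\psi(a)]\le\psi(|F|)\,\ell(uv)/(\lambda R).$$
The terms $\psi(a)-\psi(b)$ telescope along $P_i^*$ to at most $\psi(|F|)$. Since $P_i^*$ has length at most $8R$, its expected total upper cost is at most $(16/\lambda+1)\psi(|F|)\le17\psi(|F|)/\lambda$.

Define the lower cost in the same way from the lower faces. The same bound holds, by traversing $P_i^*$ backwards. Hence the expected total cost of $E^*$, upper plus lower, is at most $34k\psi(|F|)/\lambda$.

Take $\psi(x)=\min(x,1)$. An arc with exactly one end labelled $\bot$ has total cost at least 1. So the expectation of the second count is at most $34k/\lambda$.

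Now take $\psi(x)=\sum_{h=1}^x1/h$. The labels of $u$ and $v$ differ exactly when the first face that exceeds $r$ at either end does so at only one end. Given $r$, the probability that this happens with an upper face is zero if $t=0$. Otherwise it is at most
$$\frac{t-a}t+\frac{t-b}t\le2\psi(t)-\psi(a)-\psi(b).$$
The same holds for lower faces. So the expectation of the first count is at most $34k(1+\ln|F|)/\lambda$.

Divide each count by the bound on its expectation. Some outcome makes the sum of the two ratios at most 2, and this outcome satisfies both claims. $\blacksquare$

In Lemma 6, a few labels may account for most of the cut arcs, and then Theorem 2 gives little. We repair this by cutting the heaviest faces again at a lower threshold, so that their new parts swallow their old ones. There are few heavy faces, so the new cut is cheap. Then we repeat.

**Lemma 7.** There is a box $C$ with $Q(R)\subseteq C\subseteq Q(2R)$, crossed by at most $M$ solution arcs, such that every box $X\subseteq Q(4R)$ has a peeling with last part $X\cap C$ and the following properties.

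1. Every other part lies in $\{\pi_a>c_a\}$ or in $\{\pi_a<c_a\}$ for some $a$.
2. The other parts fall into groups with unions $L_0,\dots,L_J$. At most $M$ solution arcs join two different sets among $L_0,\dots,L_J,X\cap C$.
3. The parts of $L_j$ fall into $m_j$ *bundles*, some possibly empty. For each bundle, at most $4N_j/m_j$ solution arcs have both ends in $L_j$ and cross a part of that bundle.

*Proof.* **The levels.** We construct sets of faces $F_0\supseteq F_1\supseteq\dots\supseteq F_J$ with $|F_j|\le16^{d_j}$. Let $F_0$ consist of all $2k$ faces.

Given $F_j$, apply Lemma 6 to the interval
$$\Big(R+\frac R{j+2},\ R+\frac R{j+1}\Big),$$
which has length $\lambda_jR$. This gives a threshold $r_j$, an order on $F_j$, and a labelling, whose labels we call *$j$-labels*. The thresholds satisfy $2R>r_0>r_1>\dots>r_J>R$.

Let $T_j$ be the set of vertices whose $j$-label is not $\bot$. Since $1+\ln|F_j|\le4d_j$, at most $N_j$ arcs of $E^*$ have ends with different $j$-labels. At most $N_j/(4d_j)$ arcs of $E^*$ cross $T_j$.

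For $f\in F_j$, let $\deg_j(f)$ count the arcs of $E^*$ with exactly one end of $j$-label $f$. These degrees sum to at most $2N_j$. For $j<J$, let $F_{j+1}$ consist of the $m_j^2=16^{d_{j+1}}$ faces of largest degree, or of all of $F_j$ if it has fewer faces. Put $F_{J+1}=\emptyset$. Then
$$\deg_j(f)\le2N_j/m_j\qquad(f\in F_j\setminus F_{j+1}).\tag{6}$$
For $j<J$ this follows by averaging. For $j=J$ it holds because $m_J=2$.

**The box.** Let $C=V\setminus\bigcup_jT_j$. This is a box. It contains $Q(R)$ because all thresholds exceed $R$. It lies in $Q(2R)$ because $F_0$ contains all faces.

The number of arcs of $E^*$ that cross some $T_j$ is at most
$$\sum_j N_j/(4d_j)\le M/4.\tag{7}$$
A solution arc crossing $C$ has an end in $Q(4R)$. So it is either counted in (7), or it is the arc just before or just after some $P_i^*$. Hence at most $M/4+2k\le M$ solution arcs cross $C$.

**The peeling.** Go through the levels in the order $j=J,J-1,\dots,0$. At level $j$, use the half-spaces $\{y_f>r_j\}$ for $f\in F_j$, in the order of that level. Level $j$ takes from $X$ the set
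$$L_j=(X\cap T_j)\setminus\bigcup_{i>j}T_i$$
and partitions it by $j$-labels. The last part is $X\cap C$.

A face $f\in F_{j+1}$ takes nothing at level $j$, because
$$\{y_f>r_j\}\subseteq\{y_f>r_{j+1}\}\subseteq T_{j+1}.$$
Omit these half-spaces. Each face is now used exactly once, so we have a peeling with $2k$ half-spaces. The parts of $L_j$ correspond to the faces in $F_j\setminus F_{j+1}$.

Property 1 holds because the thresholds are positive.

For Property 2, a solution arc joining two different sets in the list has both ends in $X\subseteq Q(4R)$, so it lies in $E^*$. Let $j$ be the largest index such that $T_j$ contains one of its ends. The arc crosses $T_j$, since otherwise both ends would lie in $L_j$. So it is counted in (7).

For Property 3, distribute the faces of $F_j\setminus F_{j+1}$ among $m_j$ bundles. Add them one at a time, each to a bundle of currently least total degree. That bundle has total degree at most $2N_j/m_j$ before the addition, and by (6) at most $4N_j/m_j$ afterwards. A solution arc inside $L_j$ that crosses the part of $f$ is counted by $\deg_j(f)$. $\blacksquare$

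## 5. Completeness

Keep the solution fixed, and let $\sigma(X)$ be the set of solution arcs crossing $X$. Call a region $X$ *solved* if $(X,\sigma(X))$ is a state that the algorithm marks.

**Lemma 8.** Let $Y_1,\dots,Y_t$ be pairwise disjoint unions of parts of one peeling. Suppose that each is solved, and that at most $p$ solution arcs cross at least one of them. Then their union is solved.

*Proof.* Add the sets one at a time, using Rule 2 with $d=1$. Take $\rho_1=\rho_2$ to be the set of solution arcs between the current union and the next set. Every set of arcs involved has size at most $p=\Delta_1$. $\blacksquare$

**Lemma 9.** Every box $B$ with $|\sigma(B)|\le8M$ is solved.

*Proof.* We use induction on $|B|$. The empty box is solved by Rule 1, so let $B\neq\emptyset$.

Consider the ends in $B$ of the arcs of $\sigma(B)$, with multiplicity. For each $a$, let $c_a$ be the lower median of their values of $\pi_a$. If $\sigma(B)=\emptyset$, take $c=\pi(v)$ for any $v\in B$. In both cases, each of the half-spaces $\{\pi_a>c_a\}$ and $\{\pi_a<c_a\}$ contains at most $4M$ of these ends and omits at least one vertex of $B$.

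Choose $R_0>0$ so small that every vertex of $Q(2R_0)$ has $\pi(v)=c$. Put $R_h=2^hR_0$, let $C_h$ be the box of Lemma 7 for $c$ and $R_h$, and put $X_h=B\cap C_h$. Then
$$C_h\subseteq Q(2R_h)\subseteq C_{h+1}\subseteq Q(4R_h),$$
and $X_h=B$ for large $h$. We show by a second induction, on $h$, that every $X_h$ is solved.

The function $\pi$ is constant on $X_0$, and $|\sigma(X_0)|\le9M\le p$. So $X_0$ is solved by Rule 1.

Suppose that $X_h$ is solved. Take the peeling of $X_{h+1}$ given by Lemma 7 for $R_h$. Its last part is $X_h$. A solution arc that crosses a part of this peeling has at least one of four types:

- (i) it crosses $B$, which holds for at most $8M$ arcs;
- (ii) it crosses $C_{h+1}$, which holds for at most $M$ arcs;
- (iii) it joins two different sets among $L_0,\dots,L_J,X_h$, which holds for at most $M$ arcs;
- (iv) both its ends lie in the same $L_j$.

By Property 3 and (5), the parts of any one bundle are crossed by at most $2M$ arcs of type (iv) in total. We now build up $X_{h+1}$ in four steps.

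*Parts.* Let $Y$ be a part other than the last. By Property 1 and the choice of $c$, it is a proper subset of $B$, and at most $4M$ arcs of type (i) cross it. Thus $|\sigma(Y)|\le4M+M+M+2M=8M$. As $Y$ is a box, it is solved by the induction on $|B|$.

*Bundles.* At most $8M+M+M+2M=p$ solution arcs cross the parts of one bundle. By Lemma 8, the union of each bundle is solved.

*Groups.* The unions of the $m_j=2^{d_j}$ bundles of $L_j$ form a division, and $m_j^2\le4^{d_0}\le2k$. Let $\rho_u$ be the set of solution arcs joining bundle $u$ to the other bundles of $L_j$. By Property 3 and (5), $|\rho_u|\le\Delta_{d_j}$. No arc of type (iv) crosses $L_j$, so $|\sigma(L_j)|\le10M\le p$. Rule 2 therefore shows that $L_j$ is solved.

*The whole box.* The sets $L_0,\dots,L_J,X_h$ are solved, and at most $10M$ solution arcs cross at least one of them. By Lemma 8, their union $X_{h+1}$ is solved. $\blacksquare$

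### Proof of Theorem 1

If the algorithm accepts, a solution exists by Lemma 4. If a solution exists, Lemma 9 applies to the box $V$, which no arc crosses, and the algorithm accepts. By Lemma 5 and (4), the running time is
$$n^{O(p)}=n^{O(k\sqrt{\log k\log\log k})}.$$

To output a solution, note that the algorithm and its proof remain valid if only a given subset of the coloured arcs is allowed, with $\pi$ unchanged. Go through the coloured arcs, and delete each one whose deletion leaves a solvable instance. After at most $n^3$ runs, the remaining arcs form a solution. $\blacksquare$

## 6. Remarks

**Other disjointness conditions.** Disjointness enters the proof only through the local condition "correct at $v$". We may replace it by flow conservation in each colour, together with any polynomial-time test on the coloured arcs at $v$. In simple graphs, this gives time $(n+k)^{O(k\sqrt{\log k\log\log k})}$ for arc-disjoint and edge-disjoint shortest paths, and for shortest paths subject to vertex and arc capacities.

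**What remains open.** The improvement is asymptotic in $k$, and we have not optimized constants. Cao, Qi and Wang [5] ask whether time $n^{O(k)}$ is possible. Theorem 1 lowers the excess factor in the exponent from $\log k$ to $\sqrt{\log k\log\log k}$, but does not settle that question.

## References

1. J. Alman and R. Williams. Probabilistic rank and matrix rigidity. STOC 2017.
2. S. Amiri. Directed $k$ disjoint shortest paths is polynomial for every fixed $k$. arXiv:2611.36595, 2026.
3. M. Bentert, A. Nichterlein, M. Renken and P. Zschoche. Using a geometric lens to find $k$ disjoint shortest paths. ICALP 2021.
4. G. Calinescu, H. Karloff and Y. Rabani. Approximation algorithms for the 0-extension problem. SODA 2001.
5. Y. Cao, H. Qi and H. Wang. Directed $k$-disjoint shortest paths in polynomial time. arXiv:2611.34013, 2026.
6. L.-H. Chen, F. Foucaud, L.-J. Hung, R. Klasing, L. Lorieau and P. Rossmanith. Polynomial pathwidth for graphs vertex-coverable by few shortest paths and algorithms for quasi-shortest path covers. arXiv:2610.30458, 2026.
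7. T. Eilam-Tzoreff. The disjoint shortest paths problem. *Discrete Applied Mathematics* 85:113–138, 1998.
8. W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58:13–30, 1963.
9. T. Koana, S. Kumabe and J. Nederlof. Subexponential-time algorithms for $k$-set cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.
10. W. Lochet. A polynomial time algorithm for the $k$-disjoint shortest paths problem. SODA 2021.
11. W. Lochet, M. S. Ramanujan and S. Saurabh. Directed disjoint shortest paths via guillotine cuts. arXiv:2611.36548, 2026.
12. OpenAI. The exponential time hypothesis is false. OpenAI Math Release preprint, 25 October 2026.
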